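\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathbb C}\newcommand{\QM}{\mathbb Q}
\newcommand{\RM}{\mathbb R}\newcommand{\ZM}{\mathbb Z}
\newcommand{\KM}{\mathbb K}\newcommand{\TM}{\mathbb T}
\newcommand{\Ll}{\mathcal L}\newcommand{\Gg}{\mathcal G}
\newcommand{\Ff}{\mathcal F}\newcommand{\Ss}{\mathcal S}
\newcommand{\Mm}{\mathcal M}\newcommand{\Qq}{\mathcal Q}
\newcommand{\Xx}{\mathcal X}\newcommand{\Hh}{\mathcal H}
\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}\newcommand{\fD}{\mathfrak D}
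\newcommand{\fE}{\mathfrak E}\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}\newcommand{\fI}{\mathfrak I}
\newcommand{\fP}{\mathfrak P}\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fW}{\mathfrak W}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The $K$-theory of interacting fermions on Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $C^\ast$-algebra generated by the Galilean invariant,
finite range Hamiltonians of $N$ interacting fermions on an arbitrary Delone
set. Mesland and Prodan embedded it in a multiplier algebra, whose $K$-theory
vanishes for $N\geq2$. We show that it is itself a separable bi-equivariant
groupoid algebra, and we resolve it into symmetric powers of one-fermion
algebras. For recurrent patterns the resolution splits in $KK$-theory. For all
other patterns, one further extension links the sectors $N$ and $N-1$. This
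leads to product formulas for the ranks of the $K$-groups in all sectors.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction and Main Statements}

A gas of spinless fermions on a Delone set $\Ll\subset\RM^d$, under a dynamics
that conserves the particle number, evolves separately in each sector
$\Ff_N=\bigwedge^N\ell^2(\Ll)$ of the Fock space. The Hamiltonians we consider
have finite interaction range, are Galilean invariant, and have coefficients
that depend continuously on the pattern. Their restrictions to $\Ff_N$ generate
a $\ast$-algebra $\mathfrak H_N$. We denote its norm closure by $\fA_N$ and set
$\fA_0=\CM$. A spectral gap of such a Hamiltonian defines a projection in
$\fA_N$, whose $K_0$-class is unchanged by deformations that keep the gap open.
The goal of this work is to determine $\fA_N$ and its $K$-theory.

For one fermion the answer is due to Bellissard and Kellendonk \cite{Bel,Kel}:
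$\fA_1$ is the algebra $A=C^\ast_r(\Gg_1)$ of an \'etale groupoid over the
transversal $\Xi$ of $\Ll$. Mesland and Prodan \cite{MP} constructed groupoids
$\Gg_N$ for all $N$, carrying 2-actions of the permutation groups $\Ss_N$. The
bi-equivariant algebra $C^\ast_{r,\Ss_N}(\Gg_N,\CM)$ acts on $\Ff_N$ as an
ideal $\fG_N\subseteq\fA_N$, which describes $N$ fermions bound in one cluster.
Their main result, \cite[Theorem~1.2]{MP}, places the Hamiltonians in a
pro-$C^\ast$-algebra whose successive subquotients are the multiplier algebras
$\Mm(\fG_N)$. They also proved that $\fG_N$ is Morita equivalent to $A$ when
$\Ll$ is a perturbation of $\ZM^d$. The position of $\fA_N$ between $\fG_N$ and
$\Mm(\fG_N)$, and its $K$-theory, were left open.

Our first statement removes the multiplier algebra from their theorem.
Throughout, $\KM$ is the algebra of compact operators on $\ell^2(\mathbb N)$.

\begin{theorem}\label{Th:A}
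Let $\Ll$ be any Delone set and $N\geq1$.
\begin{enumerate}[\rm(i)]
\item There is a second countable, Hausdorff, \'etale groupoid
$\overline\Gg_N$, with compact unit space and a 2-action of $\Ss_N$, which
contains $\Gg_N$ as an open subgroupoid and satisfies
\[
\fA_N\simeq C^\ast_{r,\Ss_N}(\overline\Gg_N,\CM)
\]
through a left regular representation. This algebra is separable and nuclear.
The closure of the algebra of Hamiltonians in $\prod_{N\geq1}\Mm(\fG_N)$ is the
pro-$C^\ast$-algebra $\prod_{N\geq1}\fA_N$.
\item For $N\geq2$, we have
$C^\ast_{r,\Ss_N}(\Gg_N,\CM)\simeq\fG_N\simeq A\otimes\KM$.
\end{enumerate}
\end{theorem}

Clusters that move apart probe the pattern at infinity. Let
$\Xi_\infty\subseteq\Xi$ be the set of limits of $\Ll-x_n$ with $x_n\in\Ll$ and
$|x_n|\to\infty$, and let $A_\infty=C^\ast_r(\Gg_1|_{\Xi_\infty})$. We call
$\Ll$ \emph{recurrent} if $\Xi_\infty=\Xi$. Every pattern with minimal hull is
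recurrent, and so is almost every sample of a stationary random Delone set. A
crystal with one vacancy is not. For a $C^\ast$-algebra $C$, put
$\Sym^m(C)=(C^{\otimes m})^{\Ss_m}$. If a partition $\lambda\vdash N$ has
$\ell(\lambda)$ parts, $m_j$ of which are equal to $j$, put
\[
\fE_\lambda(C)=\Sym^{m_1}(C)\otimes\bigotimes_{j\geq2}\Sym^{m_j}(C\otimes\KM).
\]

\begin{theorem}\label{Th:B}
For every Delone set and every $N\geq1$, the algebra $\fA_N$ has a quotient
$\fA_N^\infty$ with the following properties.
\begin{enumerate}[\rm(i)]
\item There are ideals
$0=\fI_0\subset\fI_1\subset\dots\subset\fI_N=\fA_N^\infty$, where $\fI_1$ is
the image of $\fG_N$, such that
\[
\fI_k/\fI_{k-1}\simeq
\bigoplus_{\lambda\vdash N,\ \ell(\lambda)=k}\fE_\lambda(A_\infty).
\]
\item Each quotient map $\fI_k\to\fI_k/\fI_{k-1}$ has a right inverse in
$KK$-theory. Hence
\[
\fA_N^\infty\ \sim_{KK}\ \bigoplus_{\lambda\vdash N}\fE_\lambda(A_\infty).
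\]
\item If $\Ll$ is recurrent, then $\fA_N^\infty=\fA_N$ and $A_\infty=A$.
Otherwise the kernel of $\fA_N\to\fA_N^\infty$ is Morita equivalent to
$\fA_{N-1}$.
\end{enumerate}
\end{theorem}

To state the numerical consequences, assume that $a=\rk K_0(A_\infty)$ and
$b=\rk K_1(A_\infty)$ are finite. With a formal variable $y$ such that $y^2=1$,
define
\[
\mathcal Z(q)=\sum_{N\geq0}\big(\rk K_0(\fA_N)+y\rk K_1(\fA_N)\big)q^N,
\qquad \Phi(q)=\frac{(1+yq)^b}{(1-q)^a}.
\]
If $\Ll$ is not recurrent, then $A$ contains the compact operators on
$\ell^2(\Ll)$, and we let $\kappa\in K_0(A)$ be the class of a rank one
projection. Note that the $\Gg_1$-orbit of a pattern is finite exactly when the
pattern is periodic, in which case its size is the number of points per
primitive cell.

\begin{theorem}\label{Th:C}
\begin{enumerate}[\rm(i)]
\item Suppose that every orbit in $\Xi$ has at least $n$ points,
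$1\leq n\leq\infty$. Then, in all degrees $N\leq n$,
\[
\mathcal Z(q)=c(q)\prod_{j,r\geq1}\Phi(q^{jr}),\qquad
c(q)=\begin{cases}
1&\text{if $\Ll$ is recurrent},\\
(1-q)^{-1}&\text{if $\kappa$ has infinite order},\\
(1+yq)^{-1}&\text{if $\kappa$ has finite order}.
\end{cases}
\]
If $K_\ast(A)$ and $K_\ast(A_\infty)$ are free abelian, then so is
$K_\ast(\fA_N)$ for $N\leq n$.
\item If $\Ll$ is periodic with $n$ points per primitive cell, then
$a=b=2^{d-1}$ and
\[
\mathcal Z(q)=\prod_{r=1}^n\Phi(q^r)\prod_{j\geq2,\ r\geq1}\Phi(q^{jr}).
\]
\end{enumerate}
\end{theorem}

The following remarks place these statements in context.

\begin{remark}
By Theorem~\ref{Th:A}(ii), $\fG_N$ is stable for $N\geq2$. Hence $\Mm(\fG_N)$
is not separable and $K_\ast(\Mm(\fG_N))=0$ \cite[\S12.2]{Bla}, so the
completion used in \cite{MP} cannot label any gap in these sectors. The same
statement shows that $\fG_N$ is always Morita equivalent to $A$, contrary to
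the expectation in \cite[Remark~1.6]{MP}. Bi-equivariant algebras are pursued
further in \cite{Pro1,Pro2}. We have not had access to the text of \cite{Pro2}
and make no claim of priority for this Morita equivalence. $\Diamond$
\end{remark}

\begin{remark}
The two parts of Theorem~\ref{Th:C} together cover every minimal hull with $a$
and $b$ finite. The condition on orbits also disappears when internal degrees
of freedom are allowed. Indeed, $\nu$ orbitals per site are modeled by $\Ll+F$,
where $F$ has $\nu$ points and small diameter. The hull is unchanged up to
conjugacy, and all orbits now have at least $\nu$ points. $\Diamond$
\end{remark}

\begin{remark}
For distinguishable particles, algebras graded by cluster decompositions and
their localizations at infinity are well known from the work of Georgescu and
collaborators \cite{DG,GI}. Mageira \cite{Mag} showed that the $K$-theory of an
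algebra graded by a semilattice is the sum of that of its components. We borrow
both ideas, and the triangular argument of Section~\ref{Sec:Split} is in the
spirit of \cite{CEL}. Here the permutations mix the components, and the main
point is to lift the subquotients in spite of this. Relations between
neighboring sectors, akin to Theorem~\ref{Th:B}(iii), occur for algebras of
local observables in \cite{Buc,Sie}. The product formulas for symmetric and
wreath products go back to Macdonald \cite{Mac}, and to Segal and Wang
\cite{Wan}. $\Diamond$
\end{remark}

The paper is organized as follows. Section~\ref{Sec:Cluster} treats a single
cluster. Section~\ref{Sec:Algebra} identifies $\fA_N$ and constructs
$\overline\Gg_N$. Section~\ref{Sec:Resolve} proves Theorem~\ref{Th:B}, and
Section~\ref{Sec:K} proves Theorem~\ref{Th:C}. Section~\ref{Sec:Outlook}
records what remains open.

\section{Dynamics of a Single Cluster}\label{Sec:Cluster}

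This section introduces the algebra of a bound cluster of distinguishable
particles and compares it with the one-fermion algebra. Tensor products are
spatial, and ideals are closed and two-sided. We use \cite{Wil} for standard
facts on groupoid algebras and \cite{Bla} for $KK$-theory.

\subsection{Background: Patterns and kernels}

Let $\Omega$ be the hull of $\Ll$, that is, the closure of its translates in
the space of patterns. Then $\Xi=\{\omega\in\Omega:0\in\omega\}$ is the closure
of $\{\Ll-x:x\in\Ll\}$, and $\Gg_1=\{(\omega,u):\omega\in\Xi,\ u\in\omega\}$.
Fix $r_0,R>0$ such that distinct points of any $\omega\in\Omega$ are at
distance at least $r_0$, and every closed ball of radius $R$ meets $\omega$.
The set $\Xi_\infty$ is closed and invariant. The groupoid $\Gg_1$ is
equivalent to $\Omega\rtimes\RM^d$, and similarly for its restriction to
$\Xi_\infty$. Thus both are amenable, and $A$ and $A_\infty$ are separable,
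nuclear and satisfy the UCT.

\begin{definition}
Let $B$ be a finite nonempty set. A \emph{kernel of type $B$} is a continuous
function $F$ on $\{(\omega,x,y):\omega\in\Omega,\ x,y\in\omega^B\}$ which is
invariant under simultaneous translations, and which vanishes when the diameter
of $\{x_i,y_i:i\in B\}$ exceeds some bound. Let $\pi_\omega(F)$ be the operator
on $\ell^2(\omega^B)$ with matrix $F(\omega,x,y)$. We write $\dot\fC_B$ for the
set of operators $\pi_\Ll(F)$ and $\fC_B$ for its norm closure. If
$B=\{1,\dots,k\}$, we write $\fC_k$.
\end{definition}

A kernel is bounded, and has a bounded number of nonzero entries in each row
and column. By uniform discreteness, Kronecker deltas are continuous, and sums
over the nearby points of $\omega$ preserve continuity. Therefore $\fC_B$ is a
separable $C^\ast$-algebra, and $\fC_1=A$. If $\Ll-t_n\to\omega$, then any
$x,y\in\omega^B$ are limits of $x^n-t_n$ and $y^n-t_n$ with $x^n,y^n\in\Ll^B$,
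and
\begin{equation}\label{Eq:Limit}
\langle x^n|c|y^n\rangle\longrightarrow\langle x|\pi_\omega(c)|y\rangle
\end{equation}
for $c\in\dot\fC_B$. Applied to finite submatrices, this gives
$\|\pi_\omega(c)\|\leq\|c\|$. So $\pi_\omega$ extends to a representation of
$\fC_B$, for which \eqref{Eq:Limit} remains true. Put
\[
J_B=\bigcap_{\omega\in\Xi_\infty}\ker\pi_\omega\subseteq\fC_B .
\]

\begin{lemma}\label{Le:Dich}
We have $A/J_1=A_\infty$. If $\Ll$ is recurrent, then $J_1=0$. Otherwise
$J_1=\KM(\ell^2(\Ll))$.
\end{lemma}

\begin{proof}
By amenability, $A/J_1=A_\infty$ and $J_1$ is the algebra of the restriction of
$\Gg_1$ to $\Xi\setminus\Xi_\infty$. The space $\Xi$ is the union of
$\Xi_\infty$ and the dense orbit $O=\{\Ll-x:x\in\Ll\}$. If $O$ meets
$\Xi_\infty$, then $\Xi_\infty=\Xi$. If it does not, then $x\mapsto\Ll-x$ is
injective and $O=\Xi\setminus\Xi_\infty$ is discrete. The restriction to $O$ is
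then the pair groupoid of $\Ll$.
\end{proof}

Let $U_s$, $s\in\Ss_N$, be the permutation unitaries on $\ell^2(\Ll^N)$. Put
$P=P_N=\frac1{N!}\sum_s(-1)^sU_s$, so that $\Ff_N=P\ell^2(\Ll^N)$. Each $U_s$
is a multiplier of $\fC_N$. The $n$-body coefficients of \cite[\S5.4]{MP},
restricted to the hull, are the kernels that are antisymmetric in $x$ and in
$y$. Every such kernel arises, by Tietze extension followed by
antisymmetrization. Thus $\fG_n=P_n\fC_nP_n$. By \cite[\S5.5]{MP}, the
Hamiltonian with $n$-body term $g\in P_n\dot\fC_nP_n$ acts on $\Ff_N$ as
\begin{equation}\label{Eq:dGamma}
d\Gamma(g)=\sum_{B\subseteq\{1,\dots,N\},\ |B|=n}g_B ,
\end{equation}
where $g_B$ is $g$ acting on the variables in $B$. These operators generate
$\fA_N$. Finally, $\fG_N$ is the image of $C^\ast_{r,\Ss_N}(\Gg_N,\CM)$ in a
left regular representation \cite[\S6.5]{MP}. That representation is faithful,
because it belongs to a dense orbit.

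\subsection{Reduction to one fermion}

Let $E\in\fC_k$ be the projection onto the tuples $(x,\dots,x)$. There is an
identification $E\fC_kE=A$, compatible with all $\pi_\omega$.

\begin{lemma}\label{Le:Iso}
The projection $E$ is full in $\fC_k$. If $k\geq2$, there are
$v_1,v_2,\ldots\in P_k\fC_kE$ with $v_i^\ast v_i=E$, such that the range of
$v_i$ is supported on tuples whose diameter lies in an interval $I_i$. The
intervals $I_i$ are disjoint and tend to infinity.
\end{lemma}

\begin{proof}
Assume $k\geq2$. For real $\psi\in C_c((\RM^d)^{k-1})$, let
$w_\psi\in\dot\fC_kE$ have the kernel
\[
\psi(x_2-x_1,\dots,x_k-x_1)\prod_j\delta_{y_j,x_1}.
\]
If the support of $\psi$ has diameter less than $r_0$, then $w_\psi w_\psi^\ast$
is multiplication by $\psi^2(x_2-x_1,\dots,x_k-x_1)$. By a partition of unity,
finite sums of these operators form an approximate unit of $\fC_k$. So $E$ is
full.

Choose a unit vector $\mathbf e$ and a continuous $\phi\geq0$ that equals $1$
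on the ball $B(0,R)$ and vanishes outside $B(0,2R)$. Let $w_i=w_{\psi_i}$, where
\[
\psi_i(u_2,\dots,u_k)=\prod_{j=2}^k\phi\big(u_j-(j-1)10^iR\,\mathbf e\big).
\]
Relative density gives $w_i^\ast w_i\geq E$. The range of $w_i$ is supported on
tuples with $\mathbf e\cdot x_1<\dots<\mathbf e\cdot x_k$, whose diameter is
within $4R$ of $(k-1)10^iR$. Hence $w_i^\ast U_sw_i=0$ for $s\neq1$, and
$w_i^\ast P_kw_i\geq E/k!$. Take $v_i=P_kw_i(w_i^\ast P_kw_i)^{-1/2}$, with the
inverse computed in $E\fC_kE$.
\end{proof}

\begin{proposition}\label{Pro:Stable}
For $k\geq2$, there is an isomorphism $\fG_k\simeq A\otimes\KM$ that carries
$\fG_k\cap J_k$ onto $J_1\otimes\KM$. Moreover, $J_k=0$ if $\Ll$ is recurrent,
and $J_k=\KM(\ell^2(\Ll^k))$ otherwise.
\end{proposition}

\begin{proof}
The space $\Xx=P_k\fC_kE$ is a countably generated Hilbert $A$-module. Since
$E$ is full, $\KM(\Xx)=\fG_k$. If $\xi\in P_k\dot\fC_kE$, then
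$v_i^\ast\xi=0$ for large $i$. So the isometry $\ell^2(A)\to\Xx$,
$(a_i)\mapsto\sum v_ia_i$, has the adjoint $\xi\mapsto(v_i^\ast\xi)$. Its range
is therefore complemented, and Kasparov's stabilization theorem gives
$\Xx\simeq\ell^2(A)$. This proves $\fG_k\simeq A\otimes\KM$. The ideals of
$\fC_k$ are determined by their corners under $E$, and $EJ_kE=J_1$. The other
claims follow from this and Lemma~\ref{Le:Dich}.
\end{proof}

This proves Theorem~\ref{Th:A}(ii).

\section{Interacting Fermions: The Algebra of Hamiltonians}\label{Sec:Algebra}

We now put several clusters together. We first describe $\fA_N$ as a corner of
an algebra on $\ell^2(\Ll^N)$, and then present that algebra by a groupoid.

\subsection{Cluster decompositions}

Let $\sigma$ be a set partition of $\{1,\dots,N\}$, with $|\sigma|$ blocks, and
put
\[
\fB_\sigma=\bigotimes_{B\in\sigma}\fC_B\subseteq\mathbb B(\ell^2(\Ll^N)).
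\]
We write $\sigma\vee\tau$ for the finest partition that is refined by both
$\sigma$ and $\tau$. Elements of $\fC_B$ act on $\ell^2(\Ll^N)$ through the
variables in $B$.

\begin{lemma}\label{Le:Product}
Let $B_1,\dots,B_l$ be subsets whose intersection graph is connected, and let
$c_i\in\dot\fC_{B_i}$. Then $c_1\cdots c_l\in\dot\fC_{B_1\cup\dots\cup B_l}$.
In particular, $\fB_\sigma\fB_\tau\subseteq\fB_{\sigma\vee\tau}$.
\end{lemma}

\begin{proof}
The matrix of the product is a locally finite sum of products of kernels and
Kronecker deltas. So it is continuous and translation invariant. In a nonzero
term, each particle moves a bounded distance at each step, and the particles in
$B_i$ are within a bounded distance of each other at step $i$. By connectedness,
all positions are within a bounded distance of each other. For the last claim,
group the factors according to the blocks of $\sigma\vee\tau$.
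\end{proof}

Let $\fD^k$ be the closed span of all $\fB_\sigma U_s$ with $|\sigma|\leq k$ and
$s\in\Ss_N$. Since $U_s\fB_\sigma U_s^\ast=\fB_{s\sigma}$, the lemma shows that
$\fD=\fD_N:=\fD^N$ is a unital separable $C^\ast$-algebra, with ideals
$0=\fD^0\subseteq\fD^1\subseteq\dots\subseteq\fD^N$. We set $\fD_0=\CM$.

\begin{proposition}\label{Pro:Corner}
We have $\fA_N=P\fD P$.
\end{proposition}

\begin{proof}
Eq.~\eqref{Eq:dGamma} gives $\fA_N\subseteq P\fD P$. Since $U_sP=\pm P$, it
remains to show that $Pc_1\cdots c_lP\in\fA_N$ whenever $B_1,\dots,B_l$ are
disjoint and $c_i\in\dot\fC_{B_i}$. We use induction on $l$. For $l=0$, we have
$P=d\Gamma(1)/N$. In general, we may replace each $c_i$ by its
antisymmetrization $g_i$ on both sides. On $\Ff_N$,
\[
d\Gamma(g_1)\cdots d\Gamma(g_l)
=\sum_{|B_i'|=|B_i|}P(g_1)_{B_1'}\cdots(g_l)_{B_l'}P .
\]
Every term with pairwise disjoint $B_i'$ equals $Pc_1\cdots c_lP$, and there is
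at least one such term. By Lemma~\ref{Le:Product}, every other term can be
written with fewer than $l$ factors on disjoint sets, so it lies in $\fA_N$.
\end{proof}

\begin{corollary}\label{Co:Dense}
The algebra generated by the Hamiltonians, acting on all sectors at once, is
dense in $\prod_{N\geq1}\fA_N$ for the product topology.
\end{corollary}

\begin{proof}
The number operator is one of the Hamiltonians. Given $1\leq N\leq M$, some
polynomial in it without constant term equals $1$ on $\Ff_N$ and $0$ on the
other sectors up to $M$.
\end{proof}

\subsection{The topological groupoid $\overline\Gg_N$}

For a finite set $I$ of labels and $x\in\Ll^I$, put
\[
z(x)=\big((\Ll-x_i)_{i},\ (x_j-x_i)_{i,j}\big)
\in\Xi^I\times(\RM^d\cup\{\infty\})^{I\times I}.
\]
Let $Z_I$ be the closure of the set of these points. It is compact and
metrizable. For $z=(\omega_i,t_{ij})\in Z_I$, the condition $t_{ij}\neq\infty$
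is an equivalence relation on $I$, whose classes we call clusters. Inside a
cluster we have $t_{ij}\in\omega_i$, $\omega_j=\omega_i-t_{ij}$ and
$t_{ik}=t_{ij}+t_{jk}$.

A label can be added to any cluster. Precisely, given $z\in Z_I$, $i\in I$ and
$u\in\omega_i$, exactly one point of $Z_{I\sqcup\{\ast\}}$ extends $z$ and has
$t_{i\ast}=u$, and it depends continuously on $(z,u)$. For existence, write
$z=\lim z(x^n)$ and choose $x_\ast^n\in\Ll$ with $x_\ast^n-x_i^n\to u$.
Uniqueness and continuity follow from $\omega_\ast=\omega_i-u$ and
$t_{j\ast}=t_{ji}+u$.

\begin{definition}
Let $\overline\Gg_N$ be the set of points of $Z_{\{1,\dots,N,1',\dots,N'\}}$ in
which every cluster has as many primed as unprimed labels. Its unit space is
$Z_N=Z_{\{1,\dots,N\}}$. The range map forgets the primed labels, the source map
forgets the unprimed ones, and inversion exchanges the two families. To compose
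$\gamma$ with $\gamma'$, add a third family of labels to $\gamma$, placed
relative to the second family as $\gamma'$ prescribes, and then forget the
second family.
\end{definition}

The set $\overline\Gg_N$ is the union of the open sets
$O_s=\{t_{i,s(i)'}\neq\infty\text{ for all }i\}$, $s\in\Ss_N$. So it is locally
compact, Hausdorff and second countable. Adding labels gives homeomorphisms
\begin{equation}\label{Eq:Chart}
O_s\simeq\{(z,u_1,\dots,u_N):z\in Z_N,\ u_i\in\omega_i\}.
\end{equation}
In these charts, composition adds displacements and composes permutations. The
range map is the projection onto $z$, which is a local homeomorphism because
$\Gg_1$ is \'etale. Hence $\overline\Gg_N$ is an \'etale groupoid. The compact
open bisections $\{t_{s(i),i'}=0\text{ for all }i\}$ form a copy of $\Ss_N$,
which is a 2-action in the sense of \cite[\S2.3]{MP}. The groupoid $\Gg_N$ is
the open subgroupoid where there is only one cluster and no two labels of the
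same family coincide in position.

\begin{proposition}\label{Pro:Groupoid}
A left regular representation identifies $C^\ast_r(\overline\Gg_N)$ with
$\fD$, and $C^\ast_{r,\Ss_N}(\overline\Gg_N,\CM)$ with $\fA_N$.
\end{proposition}

\begin{proof}
The units $z(x)$, $x\in\Ll^N$, form a dense orbit, and the source fiber over any
of them is a copy of $\Ll^N$. The corresponding regular representation is
therefore faithful, and it sends $f\in C_c(\overline\Gg_N)$ to the matrix
$f(z(x,y))$. The bisections above give the $U_s$. A kernel of type $B$,
multiplied by Kronecker deltas in the other variables, defines an element of
$C_c(O_1)$. So the image contains $\fD$.

For the converse, a partition of unity and multiplication by the $U_s$ reduce
us to $f\in C_c(O_1)$. In the chart \eqref{Eq:Chart}, $f$ is a uniform limit of
sums of functions $h(z)\prod_i\phi_i(u_i)$, where $h\in C(Z_N)$ and the
$\phi_i\in C_c(\RM^d)$ are supported in a fixed ball. This convergence implies
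norm convergence. The product $\prod_i\phi_i(u_i)$ acts as an element of
$A^{\otimes N}$. By the Stone--Weierstrass theorem, $C(Z_N)$ is generated by
the continuous functions of one $\omega_i$ and the compactly supported
continuous functions of one $t_{ij}$, $i\neq j$. These act as elements of
$\fC_{\{i\}}$ and $\fC_{\{i,j\}}$. So the image is $\fD$.

The bi-equivariant functions are those with $U_sfU_t=(-1)^s(-1)^tf$ for all
$s,t$, that is, with $f=PfP$. Now apply Proposition~\ref{Pro:Corner}.
\end{proof}

This proves Theorem~\ref{Th:A}(i), except for nuclearity. That follows from
parts (i) and (iii) of Theorem~\ref{Th:B}, by induction on $N$.

\section{Resolving the Algebra of Hamiltonians}\label{Sec:Resolve}

This section proves Theorem~\ref{Th:B}. The subquotients will be lifted by
$\ast$-homomorphisms, not to $\fA_N^\infty$ itself but to a Morita equivalent
algebra.

\subsection{Filtration by ideals}

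Let $\fP$ be the ideal of $\fD$ generated by $1\otimes\dots\otimes1\otimes J_1$.
It is zero if $\Ll$ is recurrent. By Proposition~\ref{Pro:Stable}, it contains
every $J_B$. Let $\chi_\rho$ be the projection onto the tuples with
$|x_i|>\rho$ for all $i$. The generators of $\fD$ move particles a bounded
distance, up to a permutation. Hence the elements $D$ with
$\|D\chi_\rho\|\to0$ as $\rho\to\infty$ form an ideal, and
\begin{equation}\label{Eq:Pinned}
\lim_{\rho\to\infty}\|D\chi_\rho\|=0,\qquad D\in\fP .
\end{equation}
We define $\fA_N^\infty=P(\fD/\fP)P$ and let $\fI_k$ be the image of $P\fD^kP$
in it. Then $\fI_1$ is the image of $\fG_N$, and
\[
\fI_k/\fI_{k-1}=P\fQ_kP,\qquad \fQ_k:=(\fD^k+\fP)/(\fD^{k-1}+\fP).
\]

For a set partition $\sigma$, let $W_\sigma\subseteq\Ss_N$ be its stabilizer and
let $P_\sigma$ be the antisymmetrizer of $W_\sigma$. We have
$W_\sigma=(\prod_B\Ss_B)\rtimes\Ss_\sigma$, where $\Ss_\sigma$ permutes blocks
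of equal size and preserves the order inside each block. For each
$\lambda\vdash N$, fix $\sigma=\sigma_\lambda$ with block sizes $\lambda$, so
that $\Ss_\sigma\simeq\prod_j\Ss_{m_j}$. Proposition~\ref{Pro:Stable} gives
identifications
\[
\fE_\lambda(A)=\Big(\bigotimes_{B\in\sigma}\fG_B\Big)^{\Ss_\sigma},\qquad
\fE_\lambda(A_\infty)
=\Big(\bigotimes_{B\in\sigma}\fG_B/(\fG_B\cap J_B)\Big)^{\Ss_\sigma}.
\]
Elements of $\fE_\lambda(A)$ commute with $U_s$ for $s\in W_\sigma$. Therefore
\[
\tilde\iota_\lambda:\fE_\lambda(A)\to\fD,\qquad
\tilde\iota_\lambda(e)=eP_\sigma
=\frac1{|\Ss_\sigma|}\sum_{s\in\Ss_\sigma}(-1)^seU_s ,
\]
is a $\ast$-homomorphism. Averaging over $W_\sigma$ shows that its range is
$P_\sigma\fB_\sigma P_\sigma$. By nuclearity, the kernel of the surjection
$\fE_\lambda(A)\to\fE_\lambda(A_\infty)$ lies in the ideal of $\fB_\sigma$
generated by the $J_B$, hence in $\fP$. So $\tilde\iota_\lambda$ descends to
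\[
\iota_\lambda:\fE_\lambda(A_\infty)\to\fD/\fP .
\]

\begin{lemma}\label{Le:Inj}
If $\ell(\lambda)=k$, then the map $\fE_\lambda(A_\infty)\to\fQ_k$ induced by
$\iota_\lambda$ is injective.
\end{lemma}

\begin{proof}
Let $e\in\fE_\lambda(A)$ satisfy $eP_\sigma\in\fD^{k-1}+\fP$. For each block
$B\in\sigma$, choose $\omega_B\in\Xi_\infty$ and $x_B,y_B\in\omega_B^B$. Choose
$t_B^n\to\infty$ with $\Ll-t_B^n\to\omega_B$. Passing to subsequences one block
at a time, we may assume that $|t_B^n-t_{B'}^n|\to\infty$ for $B\neq B'$. Take
$x^n,y^n\in\Ll^N$ with $x_B^n-t_B^n\to x_B$ and $y_B^n-t_B^n\to y_B$. Then
$\langle x^n|D|y^n\rangle\to0$ in each of the following cases.
\begin{enumerate}[(a)]
\item $D\in\fP$. This follows from \eqref{Eq:Pinned}.
\item $D\in\fB_\tau U_s$ with $|\tau|<k$. Some block of $\tau$ meets two blocks
of $\sigma$, so the diameter of $x^n$ on that block diverges.
\item $D\in\fB_\sigma U_s$ with $1\neq s\in\Ss_\sigma$. On some block, the
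tuple $x^n$ stays near $t_B^n$, while the permuted tuple $y^n$ stays near
$t_{B'}^n$ with $B'\neq B$.
\end{enumerate}
In (b) and (c), the matrix element is eventually zero on the dense subspace
spanned by products of kernels. By (a) and (b),
$\langle x^n|eP_\sigma|y^n\rangle\to0$. By (c) and \eqref{Eq:Limit},
\[
0=\lim_n\langle x^n|e|y^n\rangle
=\Big\langle x\Big|\Big(\bigotimes_B\pi_{\omega_B}\Big)(e)\Big|y\Big\rangle .
\]
The representations $\bigotimes_B\pi_{\omega_B}$ are jointly faithful on
$\bigotimes_B\fC_B/J_B$. So the image of $e$ in $\fE_\lambda(A_\infty)$ is zero.
\end{proof}

\begin{proposition}\label{Pro:Sub}
The maps $\iota_\lambda$ identify
$\fE^{(k)}=\bigoplus_{\ell(\lambda)=k}\fE_\lambda(A_\infty)$ with a hereditary
subalgebra of $\fQ_k$. The maps
$e\mapsto[\Ss_N:W_{\sigma_\lambda}]\,P\iota_\lambda(e)P$ define an isomorphism
$\fE^{(k)}\simeq P\fQ_kP$.
\end{proposition}

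\begin{proof}
We compute in $\fQ_k$. If $\sigma\neq\tau$ both have $k$ blocks, then
$|\sigma\vee\tau|<k$, so $\fB_\sigma\fB_\tau=0$. Hence, for $|\tau|=k$, the
product $\iota_\lambda(e)\,\fB_\tau U_s\,\iota_\mu(e')$ vanishes unless
$\sigma_\lambda=\tau=s\sigma_\mu$. In that case $\lambda=\mu$, $s\in W_\tau$,
and the product lies in $P_\tau\fB_\tau P_\tau$. The same reasoning shows that
the $\iota_\lambda$ have orthogonal ranges. With Lemma~\ref{Le:Inj}, this
proves the first claim.

Likewise, only $s\in W_{\sigma_\lambda}$ can contribute to the expansion of $P$
in
\[
\iota_\lambda(e)\,P\,\iota_\mu(e')
=\delta_{\lambda\mu}\,[\Ss_N:W_{\sigma_\lambda}]^{-1}\,\iota_\lambda(ee').
\]
So the stated map is a $\ast$-homomorphism. If it kills $e^\ast e$, then
$\iota_\lambda(e)P=0$, and the identity gives $\iota_\lambda(ee^\ast)=0$. So it
is injective. It is surjective because, when $\tau$ has block sizes $\lambda$
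and $\sigma=\sigma_\lambda$, we have
$P\fB_\tau U_sP=P\fB_\sigma P=PP_\sigma\fB_\sigma P_\sigma P$.
\end{proof}

This proves Theorem~\ref{Th:B}(i).

\subsection{Splitting the filtration}\label{Sec:Split}

The projection $P$ need not be full in $\fD$. It is not full for $\Ll=\ZM^d$
and $N=2$, because two free fermions cannot have the same momentum. We show
that the ideal $\fD'$ generated by $P$ is nevertheless large enough.

\begin{lemma}\label{Le:Orbit}
Suppose that every orbit in $\Xi$ has at least $m$ points. Then the symmetrizer
and the antisymmetrizer of $\Ss_m$ are full in $A^{\otimes m}\rtimes\Ss_m$, and
hence in $A_\infty^{\otimes m}\rtimes\Ss_m$.
\end{lemma}

\begin{proof}
Let $p$ be either projection. The ideal generated by $p$ meets $C(\Xi^m)$ in
$C_0(V)$, where $V$ is open and $\Gg_1^m$-invariant. If the support of
$f\in C(\Xi^m)$ is disjoint from its images under all nontrivial permutations,
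then $fpf=f^2/m!$. So $V$ contains every tuple with distinct entries. By
hypothesis, each $\Gg_1^m$-orbit contains such a tuple. Thus $V=\Xi^m$.
\end{proof}

\begin{proposition}\label{Pro:Full}
The range of every $\tilde\iota_\lambda$ lies in $\fD'$. If every orbit in
$\Xi$ has at least $N$ points, then $\fD'=\fD$.
\end{proposition}

\begin{proof}
Let $\varrho$ be an irreducible representation of $\fD$ on $\Hh$ with
$\varrho(P)=0$. It suffices to prove that $\varrho\circ\tilde\iota_\lambda=0$,
and that no such $\varrho$ exists under the hypothesis on orbits. Let $k$ be
minimal with $\varrho(\fD^k)\neq0$. The subspaces
$\Hh_\tau=\overline{\varrho(\fB_\tau)\Hh}$, $|\tau|=k$, are mutually orthogonal
by Lemma~\ref{Le:Product}, and they span $\Hh$ by irreducibility. Also
$\varrho(U_s)\Hh_\tau=\Hh_{s\tau}$. For $\xi\in\Hh_\tau$, the
$\Hh_\tau$-component of $\varrho(P)\xi$ is a positive multiple of
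$\varrho(P_\tau)\xi$. Therefore
\begin{equation}\label{Eq:Kill}
\varrho(P_\tau\fB_\tau)=0 .
\end{equation}

Write $\fB_\tau=A^{\otimes m}\otimes\fC'$, where $m$ is the number of singleton
blocks of $\tau$ and $\fC'$ is the tensor product over the other blocks. Let
$P^1_\tau$ be the antisymmetrizer of the singleton blocks. For each of the other
blocks $B$, choose an element $v_B$ from Lemma~\ref{Le:Iso}, using different
indices for different blocks of the same size. Put
$v=1\otimes\bigotimes_Bv_B\in\fB_\tau$. If $s$ permutes labels inside these
blocks, then $(-1)^sU_sv=v$. If $s\in W_\tau$ moves one of them to another,
then $v^\ast U_sv=0$, because the ranges have different diameters. Hence
$v^\ast P_\tau v$ is a positive multiple of $P^1_\tau\otimes\bigotimes_BE_B$.
Since $\bigotimes_BE_B$ is full in $\fC'$, Eq.~\eqref{Eq:Kill} gives
\begin{equation}\label{Eq:Kill2}
\varrho(P^1_\tau\otimes\fC')=0,\qquad\text{and so}\qquad
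\varrho(P^1_\tau)\Hh_\tau=0 .
\end{equation}

Now let $e\in\fE_\lambda(A)$ and $\sigma=\sigma_\lambda$. If $\sigma$ does not
refine $\tau$, then $|\sigma\vee\tau|<k$ and $\varrho(e)\Hh_\tau=0$. If $\sigma$
refines $\tau$, then every singleton block of $\tau$ is a singleton block of
$\sigma$. So $P_\sigma=P_\sigma P^1_\tau$, and $\varrho(P_\sigma)\Hh_\tau=0$ by
\eqref{Eq:Kill2}. As $e$ and $P_\sigma$ commute, $\varrho(eP_\sigma)=0$.

Under the hypothesis on orbits, \eqref{Eq:Kill2} and Lemma~\ref{Le:Orbit} give
$\varrho(\fB_\tau)=0$ for all $|\tau|=k$. This contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:B}(ii)]
Let $\fF_k$ be the intersection of the images of $\fD'$ and $\fD^k$ in
$\fD/\fP$. Since $P$ is full in $\fD'$, the algebra $\fI_k=P\fF_kP$ is a full
corner of $\fF_k$. The quotient $\fF_k/\fF_{k-1}$ is thus the ideal of $\fQ_k$
generated by $P\fQ_kP$. By Proposition~\ref{Pro:Full}, $\iota_\lambda$ takes
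values in $\fF_k$ when $\ell(\lambda)=k$. By Proposition~\ref{Pro:Sub}, the
resulting copy of $\fE^{(k)}$ in $\fF_k/\fF_{k-1}$ is hereditary. It is also
full, since $P\fQ_kP=P\fE^{(k)}P$.

The inclusion of a full hereditary subalgebra of a separable $C^\ast$-algebra
is a $KK$-equivalence. So the class
\[
\sum_{\ell(\lambda)=k}[\iota_\lambda]\in KK(\fE^{(k)},\fF_k)
\]
becomes invertible after composition with $\fF_k\to\fF_k/\fF_{k-1}$. This gives
the required right inverse, for $\fF_k$ and hence for its full corner $\fI_k$.
The quotient is nuclear, so the extension is semisplit, and
$\fF_k\sim_{KK}\fF_{k-1}\oplus\fE^{(k)}$. By induction,
\begin{equation}\label{Eq:Equiv}
\sum_{\lambda\vdash N}[\iota_\lambda]\in
KK\Big(\bigoplus_\lambda\fE_\lambda(A_\infty),\ \fF_N\Big)
\end{equation}
is invertible. Finally, $\fA_N^\infty$ is a full corner of $\fF_N$.
\end{proof}

\subsection{Patterns that are not recurrent}

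The recurrent case of Theorem~\ref{Th:B}(iii) holds because $\fP=0$. Assume now
that $\Ll$ is not recurrent. For $x\in\Ll$, define
$T_x:\ell^2(\Ll^{N-1})\to\ell^2(\Ll^N)$ by $T_x\xi=\xi\otimes|x\rangle$.

\begin{lemma}\label{Le:Slice}
We have $T_x^\ast\fD_NT_y\subseteq\fD_{N-1}$ and
$T_x\fD_{N-1}T_y^\ast\subseteq\fP$.
\end{lemma}

\begin{proof}
The second inclusion follows from $\fD_{N-1}\otimes A\subseteq\fD_N$. For the
first, consider $DU_s$, where $D\in\fB_\sigma$ is a tensor product of kernels.
Permutations fixing $N$ commute with $T_y$, so we may assume that $s=(i\;N)$,
with $i=N$ allowed. Let $B$ be the union of the blocks containing $i$ and $N$.
Then $T_x^\ast DU_sT_y$ is the tensor product of the factors of $D$ outside $B$
with an operator in the variables $B\setminus\{N\}$. In a nonzero matrix element
of the latter, every position is within a bounded distance of $x$ or of $y$. So
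it has finite rank. It is therefore a scalar if $B=\{N\}$, and otherwise it
lies in $\fC_{B\setminus\{N\}}$, by Lemma~\ref{Le:Dich} and
Proposition~\ref{Pro:Stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:B}(iii)]
The kernel of $\fA_N\to\fA_N^\infty$ is $P\fP P$. Up to a sign, the creation
operators $\Ff_{N-1}\to\Ff_N$ are $a_x^\ast=\sqrt N\,PT_x$. By
Lemma~\ref{Le:Slice} and Proposition~\ref{Pro:Corner},
\[
a_x\fA_Na_y^\ast\subseteq\fA_{N-1},\qquad
a_x^\ast\fA_{N-1}a_y\subseteq P\fP P .
\]
So the closed span $\Xx$ of the spaces $a_x^\ast\fA_{N-1}$ is a Hilbert
$\fA_{N-1}$-module. It is full, because
$\sum_{x\in\Lambda}a_xa_x^\ast\geq1$ on $\Ff_{N-1}$ for any set $\Lambda$ of $N$
sites.

It remains to show that $\Xx\Xx^\ast$ spans a dense subspace of $P\fP P$. On
$\Ff_N$, the projection $1-\chi_\rho$ is the support of
$n_\rho=\sum_{|x|\leq\rho}a_x^\ast a_x\in\fA_N$, which has finite spectrum. By
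\eqref{Eq:Pinned}, every element of $P\fP P$ is therefore a limit of elements
\[
n_\rho Dn_\rho=\sum_{|x|,|y|\leq\rho}a_x^\ast(a_xDa_y^\ast)a_y,\qquad
D\in\fA_N .
\]
These lie in the span of $\Xx\Xx^\ast$.
\end{proof}

\section{Computation of the $K$-Groups}\label{Sec:K}

We now evaluate the decomposition of Theorem~\ref{Th:B}. Most of its terms are
Morita equivalent to crossed products by permutations, for which methods are
available. We treat these first, and then turn to periodic patterns.

\subsection{Background: Tensor powers in $KK$-theory}

Let $G$ be a finite group, $I$ a finite $G$-set and $\Qq$ the universal UHF
algebra. We use three known results.
\begin{enumerate}[(F1)]
\item The functor $C\mapsto C^{\otimes I}$ on separable $C^\ast$-algebras
extends to a non-additive functor $KK\to KK^G$. See \cite[Theorem~2.1]{Izu} and
\cite[Lemma~2.4]{CEKN}.
\item The inclusions $\Qq\to\Qq\otimes\Qq^{\otimes I}\leftarrow\Qq^{\otimes I}$
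are $KK^G$-equivalences, where $G$ acts trivially on $\Qq$
\cite[Theorem~2.8]{KN}.
\item The group $K_i(C_0(\RM^l)\rtimes\Ss_l)$ is free abelian. Its rank is the
number of partitions of $l$ into distinct parts, with the number of parts
congruent to $i$ modulo $2$ \cite[Corollary~1.9]{Kar}.
\end{enumerate}
Put $\fW_\lambda(C)=\bigotimes_j(C^{\otimes m_j}\rtimes\Ss_{m_j})$. This is the
crossed product of $C^{\otimes\ell(\lambda)}$ by $\prod_j\Ss_{m_j}$. We call
$\rk K_0+y\rk K_1$ the graded rank of an algebra.

\begin{proposition}\label{Pro:Wreath}
Let $C$ and $C'$ be separable and nuclear, and assume that they satisfy the UCT.
\begin{enumerate}[\rm(i)]
\item If $C$ has graded rank $a+yb$, then the graded rank of $\fW_\lambda(C)$
is the product over $j$ of the coefficients of $q^{m_j}$ in
$\prod_{r\geq1}\Phi(q^r)$. If moreover $K_\ast(C)$ is free, then so is
$K_\ast(\fW_\lambda(C))$.
\item If a $\ast$-homomorphism $C\to C'$ is surjective on $K$-theory, then
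$K_\ast(\fW_\lambda(C))\to K_\ast(\fW_\lambda(C'))$ is rationally surjective.
It is surjective if $K_\ast(C')$ is free.
\end{enumerate}
\end{proposition}

\begin{proof}
By (F2), there is an isomorphism
$K_\ast(\fW_\lambda(C))\otimes\QM\simeq K_\ast(\fW_\lambda(C\otimes\Qq))$,
natural in $C$.

(i) Let $Y$ be the disjoint union of $a$ points and $b$ lines. The UCT gives
$C\otimes\Qq\sim_{KK}C_0(Y)\otimes\Qq$, and $C\sim_{KK}C_0(Y)$ if $K_\ast(C)$ is
free. By (F1), we may assume $C=C_0(Y)$. The algebra $C_0(Y^m)\rtimes\Ss_m$ is
Morita equivalent to a direct sum, indexed by the ways of distributing $m$
among the components of $Y$. Each summand is a tensor product of algebras
$C^\ast(\Ss_l)$, one for each point, and $C_0(\RM^l)\rtimes\Ss_l$, one for each
line. These have free $K$-theory. The generating series of their graded ranks
are $\prod_r(1-q^r)^{-1}$ and, by (F3), $\prod_r(1+yq^r)$. Now apply the
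K\"unneth theorem.

(ii) By the UCT, $C\otimes\Qq\to C'\otimes\Qq$ has a right inverse in $KK$. So
does $C\to C'$ if $K_\ast(C')$ is free. By (F1), right inverses are preserved
by $\fW_\lambda$.
\end{proof}

\subsection{Patterns with large orbits}

For $m\geq1$, the representation of $\Ss_m$ on $\ell^2(\mathbb N)^{\otimes m}$
is an infinite multiple of the regular one. Hence
\begin{equation}\label{Eq:SymK}
\Sym^m(C\otimes\KM)\simeq(C^{\otimes m}\rtimes\Ss_m)\otimes\KM .
\end{equation}
Also, $\Sym^m(C)$ is the corner of $C^{\otimes m}\rtimes\Ss_m$ cut out by the
symmetrizer. Both identifications are natural in $C$.

\begin{proof}[Proof of Theorem~\ref{Th:C}(i)]
Let $N\leq n$. By Lemma~\ref{Le:Orbit} and \eqref{Eq:SymK}, we have
$K_\ast(\fE_\lambda(C))\simeq K_\ast(\fW_\lambda(C))$ for $C=A$ and
$C=A_\infty$, compatibly with the quotient map. By Theorem~\ref{Th:B}(ii) and
Proposition~\ref{Pro:Wreath}(i), the graded rank $\zeta_N^\infty$ of
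$\fA_N^\infty$ is the coefficient of $q^N$ in $\prod_{j,r}\Phi(q^{jr})$, and
$K_\ast(\fA_N^\infty)$ is free if $K_\ast(A_\infty)$ is. This settles the
recurrent case.

Suppose that $\Ll$ is not recurrent, and let $\zeta_N$ be the graded rank of
$\fA_N$. By Proposition~\ref{Pro:Full}, we may replace $\fA_N$ by $\fD_N$,
$\fA_{N-1}$ by $\fD_{N-1}$, and $\fA_N^\infty$ by $\fD_N/\fP=\fF_N$. Fix
$x\in\Ll$. By Lemma~\ref{Le:Slice}, the map
$D\mapsto D\otimes|x\rangle\langle x|$ identifies $\fD_{N-1}$ with a full corner
of $\fP$. Its composition with $\fP\to\fD_N$ factors through
$\fD_{N-1}\otimes A$, so on $K$-theory it factors through the exterior product
with $\kappa$. We obtain an exact sequence
\[
K_i(\fD_{N-1})\xrightarrow{\ \times\kappa\ }K_i(\fD_N)\longrightarrow
K_i(\fD_N/\fP)\longrightarrow K_{i-1}(\fD_{N-1}).
\]

If $\kappa$ has finite order, the first map is rationally zero. Then
$\zeta_N^\infty=\zeta_N+y\zeta_{N-1}$, which gives $c(q)=(1+yq)^{-1}$. If
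moreover $K_\ast(A)$ is free, then $\kappa=0$ and $K_\ast(\fD_N)$ is a subgroup
of $K_\ast(\fD_N/\fP)$. So it is free when $K_\ast(A_\infty)$ is.

If $\kappa$ has infinite order, then $K_\ast(A)\to K_\ast(A_\infty)$ is
surjective. The images of the $\iota_\lambda$ generate $K_\ast(\fD_N/\fP)$ by
\eqref{Eq:Equiv}, and $\iota_\lambda$ lifts to
$\tilde\iota_\lambda:\fE_\lambda(A)\to\fD_N$. By
Proposition~\ref{Pro:Wreath}(ii), the second map is therefore rationally
surjective. Then $\zeta_N=\zeta_{N-1}+\zeta_N^\infty$, which gives
$c(q)=(1-q)^{-1}$. If $K_\ast(A_\infty)$ is free, the second map is surjective,
and $K_\ast(\fD_N)$ is free by induction on $N$.
\end{proof}

\subsection{Periodic patterns}

If $\Ll$ is periodic with $n$ points per primitive cell, then it is recurrent
and $A\simeq M_n(C(\TM^d))$. In view of Theorem~\ref{Th:B}, \eqref{Eq:SymK},
Proposition~\ref{Pro:Wreath}(i) and the K\"unneth theorem, the next statement
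proves Theorem~\ref{Th:C}(ii).

\begin{proposition}
The graded rank of $\Sym^m(M_n(C(\TM^d)))$ is the coefficient of $q^m$ in
$\prod_{r=1}^n\Phi(q^r)$, where $a=b=2^{d-1}$.
\end{proposition}

\begin{proof}
Put $G=\Ss_m$ and $V=(\CM^n)^{\otimes m}$. For a finite $G$-CW complex $Y$, let
\[
h^\ast(Y)=K_\ast\big(C(Y,\mathrm{End}\,V)^G\big)\otimes\CM .
\]
We need this group for $Y=(\TM^d)^m$. The algebra inside is a corner of the
stabilization of $C(Y)\rtimes G$, so $h^\ast(Y)$ maps naturally to
$K_G^\ast(Y)\otimes\CM$. By Atiyah and Segal \cite{AS}, the latter is naturally
isomorphic to $\bigoplus_{[g]}(K^\ast(Y^g)\otimes\CM)^{Z(g)}$, where $[g]$ runs
over the conjugacy classes and $Z(g)$ is the centralizer. Keep only the classes
whose cycles all have length at most $n$. We obtain a natural transformation of
equivariant cohomology theories
\begin{equation}\label{Eq:Char}
h^\ast(Y)\longrightarrow
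\bigoplus_{[g]:\ \text{cycles}\ \leq n}\big(K^\ast(Y^g)\otimes\CM\big)^{Z(g)} .
\end{equation}

Let $Y=G/H$ for a Young subgroup $H=\prod_i\Ss_{l_i}$. By Schur--Weyl duality,
the left side is spanned by the characters $\bigotimes_i\chi^{\alpha_i}$ in
which each $\alpha_i\vdash l_i$ has at most $n$ parts. The map restricts these
characters to the elements whose cycles have length at most $n$. In $n$
variables, the Schur polynomials $s_\alpha$ with at most $n$ parts and the power
sums $p_\beta$ with all parts at most $n$ are two bases of the symmetric
polynomials. They are related by $p_\beta=\sum_\alpha\chi^\alpha(\beta)s_\alpha$.
So \eqref{Eq:Char} is bijective for $Y=G/H$. Every isotropy group of
$(\TM^d)^m$ is conjugate to a Young subgroup. By induction over equivariant
cells, \eqref{Eq:Char} is bijective for $Y=(\TM^d)^m$.

If $g$ has $l_r$ cycles of length $r$, then $Y^g=\prod_r(\TM^d)^{l_r}$, and
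$Z(g)$ acts through $\prod_r\Ss_{l_r}$. The corresponding summand is the tensor
product over $r$ of the $l_r$-th graded symmetric powers of
$K^\ast(\TM^d)\otimes\CM$. These powers have the generating series $\Phi$, and
the claim follows.
\end{proof}

\begin{example}
The Fibonacci chain has a minimal aperiodic hull, with $K_0(A)\simeq\ZM^2$ and
$K_1(A)\simeq\ZM$. Theorem~\ref{Th:C}(i) gives
\[
K_0(\fA_2)\simeq\ZM^7,\quad K_1(\fA_2)\simeq\ZM^4,\qquad
K_0(\fA_3)\simeq\ZM^{18},\quad K_1(\fA_3)\simeq\ZM^{13}.\qquad\Diamond
\]
\end{example}

\begin{example}\label{Ex:Dimer}
The chain $\ZM$ and a dimerized chain have Morita equivalent one-fermion
algebras. By Theorem~\ref{Th:C}(ii), the graded rank of $\fA_2$ is $2+2y$ for
the first and $3+3y$ for the second. More generally, for a periodic pattern the
formula in Theorem~\ref{Th:C}(i) fails at $N=n+1$. So the range $N\leq n$ there
is sharp. $\Diamond$
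\end{example}

\section{Discussion and Outlook}\label{Sec:Outlook}

For a recurrent pattern, Theorem~\ref{Th:B} shows that
$K_\ast(\fG_N)\to K_\ast(\fA_N)$ is split injective. The invariants of a bound
cluster therefore survive when deformations through arbitrary Hamiltonians are
allowed. The other summands of $K_\ast(\fA_N)$ are indexed by the ways in which
the cluster can break up. Spectral islands of both kinds were observed
numerically in quasi-periodic chains \cite{LSP}.

Theorems~\ref{Th:A} and~\ref{Th:B} hold for every Delone set, but the explicit
evaluation in Theorem~\ref{Th:C} has two limitations. First, we give no closed
formula when $\Ll$ is not periodic and its hull contains a periodic pattern with
fewer than $N$ points per cell. In that case Theorem~\ref{Th:B} reduces the
problem to the algebras $\fE_\lambda(A_\infty)$ and, if $\Ll$ is not recurrent,
to one extension per sector. Example~\ref{Ex:Dimer} shows that the answer cannot
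depend on $K_\ast(A)$ alone. Second, we compute only ranks outside the free case
of Theorem~\ref{Th:C}(i). Finally, all our statements concern finitely many
fermions, and we do not address the thermodynamic limit.

\end{document}
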